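\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{lemmaletter}{Lemma}
\renewcommand{\thelemmaletter}{\Alph{lemmaletter}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\overline{\mathcal M}}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}

\title[Stability of the total $Q$-curvature without positivity]{Quantitative stability of the total $Q$-curvature without positivity hypotheses}
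\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stability of minimizers of the total $Q$-curvature of order $2k$ on a closed manifold of dimension $n>2k$. Andrade, K\"onig, Ratzkin and Wei treated metrics with positive Yamabe-type invariant, Green's function and mass. We remove all three hypotheses from the generic part of their theorem: for a generic metric, a nonnegative minimizer is unique and quadratically stable whenever it exists, and it exists if $n\ge 2k+4$. The part valid for every metric does not survive: for some smooth metrics, minimizing sequences are compact but no power of the distance is controlled by the deficit. When minimizers are positive and compactness holds, the optimal exponent is rational and is either $2$ or at least $4$. Every even integer occurs, arbitrarily near the round sphere, for all $n$ and $k$.
\end{abstract}

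\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The minimization problem}
Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n$, and let $1\le k<\frac n2$ be an integer. The GJMS operator $P_g$ of order $2k$ \cite{GJMS} is self-adjoint, is conformally covariant, and has leading part $(-\Delta_g)^k$. With $p=\frac{2n}{n-2k}$ and $\cH=W^{k,2}(M)$, put
\[
\cE_g(u,v)=\int_M uP_gv\ud\mu_g,\qquad \cE_g(u)=\cE_g(u,u),\qquad \cQ_g(u)=\frac{\cE_g(u)}{\|u\|_{p}^2}.
\]
For $u>0$, the number $\cQ_g(u)$ is $\frac{n-2k}2$ times the normalized total $Q$-curvature of $u^{4/(n-2k)}g$. The infimum over conformal metrics equals
\[
\cY(g)=\inf_{\cH_+}\cQ_g,\qquad \cH_+=\{u\in\cH: u\ge0,\ u\not\equiv0\}.
\]
We write $\cS$ for its value on the round sphere, $\cM_g$ for the set of minimizers in $\cH_+$, and $\mathcal M_g$ for the set of minimizers which are positive almost everywhere. When $k\ge2$ there is no maximum principle. A minimizer then solves an obstacle problem and may vanish on an open set, so the natural object is $\cM_g$.

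\subsection{Stability estimates near minimizers}
We ask for which $\gamma\ge0$ one has
\begin{equation}\label{stab}
d(u,\cM_g)^{2+\gamma}\lesssim\cQ_g(u)-\cY(g)\quad\text{for all }u\in\cH_+,\qquad
d(u,\cM_g)=\inf_{v\in\cM_g}\frac{\|u-v\|_{\cH}}{\|u\|_{\cH}} .
\end{equation}
On the round sphere $\gamma=0$ works, by Bianchi and Egnell \cite{BE} for $k=1$ and by Chen, Frank and Weth \cite{CFW} for all orders. For $k=1$, Engelstein, Neumayer and Spolaor \cite{ENS} proved \eqref{stab} on every closed manifold with some $\gamma$, and generically with $\gamma=0$. Andrade, K\"onig, Ratzkin and Wei \cite[Theorem 1]{AKRW} extended both statements to all $k$ for \emph{admissible} metrics. These satisfy the hypotheses of the existence theorem of Mazumdar and V\'etois \cite{MV}: $\cY(g)>0$, the Green's function of $P_g$ is positive, and in low dimensions or in the locally conformally flat case the mass is positive somewhere. Later work treats manifolds with boundary \cite{BCV}, the fractional problem \cite{AB}, and the existence of optimizers for \eqref{stab} when $k=1$ \cite{AKRW2}.

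Our first theorem makes no assumption on $M$ or on any sign. We give the space $\mathrm{Met}(M)$ of smooth metrics the $\mathcal C^\infty$ topology. A \emph{shy} set is the infinite-dimensional analogue of a Lebesgue null set; see Lemma \ref{lem:shy}.

\begin{theorem}\label{thm:generic}
Let $M$ be a closed manifold of dimension $n>2k$. There are an open dense set $\mathcal U\subset\mathrm{Met}(M)$ and a shy set $\mathcal N$ such that each $g\in\mathcal U\setminus\mathcal N$ satisfies one of the following:
\begin{itemize}
\item[(a)] $\cY(g)<\cS$, the minimizer is unique up to scaling, and \eqref{stab} holds with $\gamma=0$;
\item[(b)] $\cY(g)=\cS$ and there is no minimizer.
\end{itemize}
If $n\ge2k+4$, then {\rm(a)} always holds. The set $\mathcal U\setminus\mathcal N$ is dense in $\mathrm{Met}(M)$.
\end{theorem}

The estimate in \cite{AKRW} is stated with $\mathcal M_g$ in place of $\cM_g$. By Theorem \ref{thm:generic}, for a generic metric it holds with $\gamma=0$ as soon as $\mathcal M_g\neq\emptyset$.

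To discuss individual metrics, let
\[
\fP=\{g\in\mathrm{Met}(M):\ \cY(g)<\cS\text{ and every minimizer is smooth and positive}\}.
\]
For $k=1$ only the round conformal classes are excluded. Every admissible metric lies in $\fP$. Indeed, the test functions of \cite{MV} give $\cY(g)<\cS$, and by Lemma \ref{lem:reg} a minimizer is the Green potential of a positive measure.

\begin{theorem}\label{thm:exponent}
Let $n>2k$ and $\alpha\in(0,1)$.
\begin{itemize}
\item[(i)] For each $g\in\fP$ there is a least $\gamma=\gamma(g)\ge0$ for which \eqref{stab} holds. It is rational, and either $\gamma(g)=0$ or $\gamma(g)\ge2$.
\item[(ii)] The set $\fP$ is $\mathcal C^{k,\alpha}$-open in $\mathrm{Met}(M)$. The metrics in $\fP$ with $\gamma(g)=0$ and a unique minimizer up to scaling form a subset which is $\mathcal C^{k,\alpha}$-open and $\mathcal C^\infty$-dense in $\fP$.
\end{itemize}
\end{theorem}

\subsection{Examples of high degeneracy and of instability}
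The only positive value of $\gamma(g)$ that we have found computed in the literature is $\gamma=2$. It occurs on a product $\Ss^1(\tau)\times\Ss^{n-1}$; see Frank \cite{F} for $k=1$, following \cite{CCR,ENS}, and \cite{AKRW} for all $k$. We show that the exponent admits no bound in terms of $n$ and $k$, even for the Yamabe problem.

\begin{theorem}\label{thm:even}
Let $n>2k$ and let $\gamma\ge2$ be an even integer. Every $\mathcal C^\infty$-neighborhood of the round metric on $\Ss^n$ contains a metric $g\in\fP$ with $\gamma(g)=\gamma$ and a unique minimizer up to scaling.
\end{theorem}

In view of \cite{ENS}, one would like \eqref{stab} to hold with some $\gamma$ for every metric, or at least whenever $\cY(g)<\cS$. This is false.

\begin{theorem}\label{thm:fail}
Let $k=2$ and $n\ge20$. The $n$-torus carries a smooth metric $g$ with $0<\cY(g)<\cS$ for which \eqref{stab} fails for every $\gamma\ge0$.
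\end{theorem}

For this metric minimizers exist and normalized minimizing sequences are compact. So the positivity hypothesis on minimizers in Theorem \ref{thm:exponent} cannot be dropped.

Three questions are left open. We do not know whether the quadratically stable metrics outside $\fP$ form a set with dense interior, whether (b) occurs on an open set when $n\le2k+3$, or which rational numbers other than even integers occur as $\gamma(g)$.

Several ideas below come from earlier work. The combination of a Lyapunov--Schmidt reduction with the \L ojasiewicz inequality is that of \cite{CES,ENS}, and \cite{CES} contains isoperimetric counterparts of Theorems \ref{thm:even} and \ref{thm:fail}. Rationality of the related gradient exponent is studied in \cite{AH}. Generic uniqueness for $k=1$ is due to Anderson \cite{And}. His argument uses Obata's theorem, which we replace by a count of jets in the spirit of \cite{BCS}. Almost everywhere twice differentiability of a value function is a known route to nondegeneracy; see for instance \cite{KZ}. Section \ref{sec:even} follows the perturbative scheme of \cite{AM}, and the lowering of scalar curvature by small perturbations goes back to \cite{Loh}.

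Sections \ref{sec:notation} and \ref{sec:prelim} contain notation and preliminaries. Theorems \ref{thm:generic}--\ref{thm:fail} are proved in Sections \ref{sec:generic}--\ref{sec:fail}, in this order. Appendix \ref{app} determines the sign of a second variation.

\section{Notation}\label{sec:notation}
\begin{itemize}
\item $\|\cdot\|$ is the norm of $\cH$, $\|\cdot\|_q$ is the $L^q$ norm, and $p'=p/(p-1)$. A function $u$ is \emph{normalized} if $\|u\|_p=1$.
\item $|A|$ is the measure of $A\subset M$ for a fixed reference metric.
\item $a\lesssim b$ means $a\le Cb$, and $a\simeq b$ means $a\lesssim b\lesssim a$. A quantity is $O(r^\infty)$ if it is $O(r^j)$ for every $j$.
\item $\delta$, used as a metric, is the Euclidean metric, and $\Theta=\mathrm dx_1\otimes\mathrm dx_2+\mathrm dx_2\otimes\mathrm dx_1$.
\item We omit the subscript $g$ and the measure $\mathrm d\mu_g$ when the metric is fixed.
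\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Dependence on the metric}
The operator $P_g$ is natural and scales with weight $-2k$. Hence, in coordinates, $vP_gw\sqrt{\det g}$ is a finite sum of terms
\begin{equation}\label{terms}
c(g)\,\partial^{a_1}g\cdots\partial^{a_l}g\;\partial^\beta v\,\partial^{\beta'}w,\qquad |a_1|+\dots+|a_l|+|\beta|+|\beta'|=2k,
\end{equation}
with $c$ smooth. After integration by parts no factor carries more than $k$ derivatives. So $\cE_g$, as a bounded form on $\cH$, depends smoothly on $g\in\mathcal C^k$. If $g'$ is near $g$ and equals $g$ outside an open set $B$, then
\begin{equation}\label{lip}
|\cE_{g'}(v,w)-\cE_g(v,w)|\lesssim\|g'-g\|_{\mathcal C^k}\|v\|_{W^{k,2}(B)}\|w\|_{W^{k,2}(B)}.
\end{equation}
G\aa rding's inequality $\|v\|^2\lesssim\cE_g(v)+C\|v\|_2^2$ holds locally uniformly in $g$. Since $p>2$, the functional $\cQ_g$ is $\mathcal C^2$ on $\cH\setminus\{0\}$, and its Hessian is continuous in $(g,v)$.

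We define the trace-free symmetric tensor $T_g(v,w)$ by
\[
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\cE_{g+sh}(v,w)=\int_M\langle T_g(v,w),h\rangle\ud\mu_g\qquad\text{for all trace-free }h.
\]
It is natural, it is bilinear and symmetric in $(v,w)$, and its components are sums of terms \eqref{terms}. The following fact is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:kappa}
There is $\kappa=\kappa(n,k)>0$ such that, for the metric $g=\exp(\eps\cos(x_n)\Theta)$ on $(\R/2\pi\mathbb Z)^n$, the mean value of $P_g1$ is $-\kappa\eps^2+O(\eps^3)$.
\end{lemma}

As a consequence, fast oscillations of the metric act like a negative potential.

\begin{lemma}\label{lem:osc}
Let $B\subset\R^n$ be a ball, $a\in\mathcal C_c^\infty(B)$, and $h_\lambda=\lambda^{-k}a(x)\cos(\lambda x_n)\Theta$. Write
\[
\cE_{\exp(\eps h_\lambda)}-\cE_\delta=\eps\cA_\lambda+\eps^2\cB_\lambda+O_\lambda(\eps^3)
\]
as bilinear forms on $W^{k,2}(B)$. As $\lambda\to\infty$, the forms $\cA_\lambda(v,w)$ and $\cB_\lambda(v,w)+\kappa\int a^2vw\ud x$ have norm $O(\lambda^{-1})$.
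\end{lemma}

\begin{proof}
The form $\cA_\lambda$ is a combination of integrals $\int(h_\lambda)_{12}\partial^\beta v\,\partial^{\beta'}w$ with $|\beta|+|\beta'|=2k$, say $|\beta|\ge k$. By symmetry under $x_1\mapsto-x_1$, each contains a derivative $\partial_1$. Move $|\beta|-k$ derivatives off $v$. The resulting terms are $O(\lambda^{-1})$ unless $k$ derivatives fall on $h_\lambda$. That requires $\beta'=0$. In this case we choose $\partial_1$ as one of the derivatives moved, and the term is again $O(\lambda^{-1})$.

The form $\cB_\lambda$ is a combination of integrals $\int\partial^{a_1}h_\lambda\,\partial^{a_2}h_\lambda\,\partial^\beta v\,\partial^{\beta'}w$ of total order $2k$ with $|\beta|,|\beta'|\le k$. These are $O(\lambda^{-1})$ unless $\beta=\beta'=0$. Up to $O(\lambda^{-1})$, the remaining terms add up to $\int a^2m(\lambda x_n)vw$, where $m$ is a universal trigonometric polynomial. The same computation on the torus with $a=v=w=1$ shows that $m$ has mean $-\kappa$. Its nonconstant modes contribute $O(\lambda^{-1})$, by one integration by parts.
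\end{proof}

\subsection{Results from the literature}

\begin{lemmaletter}[\cite{Maz}; {\cite[Proposition 2.1]{MV}}]\label{lem:MV}
For each $\eps>0$ there is $C_\eps$ with $(\cS-\eps)\|v\|_p^2\le\cE_g(v)+C_\eps\|v\|_{W^{k-1,2}}^2$ on $\cH$. One always has $\cY(g)\le\cS$. The inequality is strict if $n\ge2k+4$ and the Weyl tensor of $g$ is not identically zero.
\end{lemmaletter}

The last statement comes from nonnegative, locally supported test functions and needs no sign assumption. Next, for $z=(t,b)\in\R\times\R^n$ let
\[
U_z(x)=c_{n,k}\Big(\frac{e^t}{e^{2t}+|x-b|^2}\Big)^{\frac{n-2k}2},\qquad\|U_z\|_p=1 .
\]

\begin{lemmaletter}[\cite{CFW}]\label{lem:CFW}
For $v\in\dot W^{k,2}(\R^n)$ one has $\cE_\delta(v)-\cS\|v\|_p^2\gtrsim\inf_{c,z}\cE_\delta(v-cU_z)$, and the left side vanishes for $v=U_z$.
\end{lemmaletter}

\begin{lemmaletter}[\cite{BR}]\label{lem:BR}
Let $f_1,f_2\ge0$ be continuous subanalytic functions on a compact subanalytic set, with $f_1^{-1}(0)\subset f_2^{-1}(0)$. Then $f_1\gtrsim f_2^\beta$ for some $\beta>0$. The infimum of such $\beta$ is rational, and it is attained if it is positive.
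\end{lemmaletter}

A subset of the Fr\'echet space of smooth symmetric $2$-tensors is \emph{shy} if it lies in a Borel set all of whose translates are null for one compactly supported probability measure.

\begin{lemmaletter}[\cite{HSY}]\label{lem:shy}
A countable union of shy sets is shy, and a shy set has empty interior. A Borel set which meets every translate of a fixed finite-dimensional subspace in a Lebesgue null set is shy.
\end{lemmaletter}

\subsection{Compactness and regularity of minimizers}
By G\aa rding's inequality, normalized functions with $\cQ_g\le\cY(g)+1$ are bounded in $\cH$, locally uniformly in $g$. In particular $\cY$ is continuous in the $\mathcal C^k$ topology.

\begin{lemma}\label{lem:compact}
Let $\cY(g)<\cS$ and $g_j\to g$ in $\mathcal C^k$. If $u_j\in\cH_+$ are normalized and $\cQ_{g_j}(u_j)-\cY(g_j)\to0$, then a subsequence converges in $\cH$ to an element of $\cM_g$.
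\end{lemma}

\begin{proof}
We have $\cQ_g(u_j)\to\cY=\cY(g)$. Along a subsequence $u_j=u+r_j$ with $r_j\rightharpoonup0$. Put $\theta=\|u\|_p^p$. The Brezis--Lieb lemma and Lemma \ref{lem:MV} give
\[
\cY=\cE(u)+\lim\cE(r_j)\ge\cY\theta^{2/p}+\cS(1-\theta)^{2/p}.
\]
If $\theta<1$, the right side exceeds $\cY$, whatever the sign of $\cY$. So $\theta=1$ and $\lim\cE(r_j)\le0$. G\aa rding's inequality then gives $r_j\to0$.
\end{proof}

Since $d\le1$, it follows that when $\cY(g)<\cS$ it suffices to check \eqref{stab} near the compact set of normalized minimizers.

\begin{lemma}\label{lem:reg}
Let $u\in\cM_g$ be normalized. Then $\nu=P_gu-\cY(g)u^{p-1}$ is a nonnegative measure, $\langle\nu,u\rangle=0$, and $u$ is bounded. There is an open set $\Omega_u$ on which $u$ is smooth and positive and $\nu$ vanishes, and $u=0$ almost everywhere outside $\Omega_u$.
\end{lemma}

\begin{proof}
The first two claims express minimality on the cone. Fix $\Lambda$ so that $L=P_g+\Lambda$ is coercive. Its Green's function $G$ is smooth off the diagonal and is asymptotic to a positive multiple of $\dist^{2k-n}$ on approach to it. So $G+C_1\simeq\dist^{2k-n}$ for a large constant $C_1$. Let $I$ be the integral operator with kernel $G+C_1$.

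For $f\in L^{p'}$, let $Rf$ minimize $\frac12\langle Lv,v\rangle-\int fv$ over $v\ge0$. The variational inequality gives $\|Rf-Rf'\|\lesssim\|f-f'\|_{p'}$. It also shows that $\sigma=LRf-f$ is a nonnegative measure, whose mass is $\lesssim\|f\|_{p'}$.

Suppose that $f$ is bounded. Then $Rf=I\sigma+If-C_1(\sigma(M)+\int f)$, and the right side is lower semicontinuous. On the open set where it is positive, variations of both signs are allowed, so $\sigma$ vanishes there. Therefore $I\sigma\le\sup I|f|+C\|f\|_{p'}$ on $\supp\sigma$. If $x^*\in\supp\sigma$ is nearest to $x\in M$, then $\dist(x^*,y)\le2\dist(x,y)$ for $y\in\supp\sigma$, and so $I\sigma(x)\lesssim I\sigma(x^*)$. This is the usual weak maximum principle for Riesz potentials, and it yields
\begin{equation}\label{sup}
\|Rf\|_\infty\lesssim\sup I|f|+\|f\|_{p'} .
\end{equation}

Now $u=Rf$ for $f=\cY u^{p-1}+\Lambda u$. Put $f_t=f1_{\{u\le t\}}$. We have $\sup I1_A\lesssim|A|^{2k/n}$ and $p-2=2kp/n$. Since $u\in L^p$, it follows that
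\[
\sup I|f_t|\lesssim1+\sum_{1\le2^j\le t}2^j\big(2^{jp}|\{u>2^j\}|\big)^{2k/n}=o(t)\qquad\text{as }t\to\infty .
\]
By \eqref{sup}, $Rf_t\le t/4$ for large $t$. With $N(t)=\|u1_{\{u>t\}}\|_p$ we obtain
\[
N(t/2)\le2\|Rf-Rf_t\|_p\lesssim\|f-f_t\|_{p'}\lesssim N(t)^{p-1}\le N(t/2)^{p-1}.
\]
As $N(t)\to0$ and $p>2$, this forces $N(t)=0$ for large $t$. Thus $u$ and $f$ are bounded. Let $\Omega_u$ be the positivity set of the lower semicontinuous representative of $u$. There $P_gu=\cY u^{p-1}$ and $u$ is locally bounded away from zero, so $u$ is smooth.
\end{proof}

\subsection{Reduction near a positive minimizer}
Let $u$ be a normalized, smooth, positive minimizer for $g_0$. Put $X=\{w\in\cH:\int u^{p-1}w\ud\mu_{g_0}=0\}$. Let $K$ be the kernel of $D^2\cQ_{g_0}(u)$ on $X$. It is finite-dimensional and consists of smooth functions. Let $X'$ be its $L^2$-orthogonal complement in $X$.

\begin{lemma}\label{lem:LS}
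For $g$ near $g_0$ in $\mathcal C^{k,\alpha}$ and $\xi$ near $0$ in $K$, there is a locally unique positive function $u_{g,\xi}\in u+\xi+X'$ at which $D\cQ_g$ vanishes on $X'$. As an element of $\mathcal C^{k,\alpha}$, it is smooth in $(g,\xi)$ and analytic in $\xi$. With $q_g(\xi)=\cQ_g(u_{g,\xi})$,
\begin{equation}\label{split}
\cQ_g(u_{g,\xi}+w)-q_g(\xi)\simeq\|w\|^2\qquad\text{for all small }w\in X'.
\end{equation}
The map $(c,\xi,w)\mapsto c(u_{g,\xi}+w)$ is a bi-Lipschitz parametrization of an $\cH$-neighborhood of $u$ whose size is independent of $g$. Moreover $q_{g_0}(\xi)=\cY(g_0)+O(|\xi|^3)$.
\end{lemma}

\begin{proof}
Since $u>0$, small smooth variations of both signs are allowed. So the Hessian is nonnegative, and by G\aa rding's inequality it is coercive on $X'$. Up to a positive factor, $D\cQ_g(v)$ is the distribution $(P_gv-\cE_g(v)\|v\|_p^{-p}v^{p-1})\ud\mu_g$. By the divergence structure noted after \eqref{terms}, it lies in the H\"older--Zygmund space $\mathcal C^{\alpha-k}$. It depends smoothly on $g\in\mathcal C^{k,\alpha}$ and analytically on positive $v\in\mathcal C^{k,\alpha}$.

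By Schauder theory, its linearization at $(g_0,u)$ maps $X'\cap\mathcal C^{k,\alpha}$ isomorphically onto $\mathcal C^{\alpha-k}$ modulo the annihilator of $X'$. The implicit function theorem gives $u_{g,\xi}$, with $u_{g_0,\xi}=u+\xi+O(|\xi|^2)$. This implies the last two claims. Finally, \eqref{split} follows from Taylor's formula and the continuity of the Hessian on $\cH$.
\end{proof}

\section{Generic quadratic stability (proof of Theorem \ref{thm:generic})}\label{sec:generic}

\subsection{Two shy sets of metrics}
We first show that the tensor $T_g$ generically distinguishes local solutions.

\begin{lemma}\label{lem:jets}
For $g$ outside a shy set $\mathcal N_1$ the following holds. Let $\Omega\subset M$ be open and nonempty, let $\Lambda\in\R$, and let $u$ be a smooth positive solution of $P_gu=\Lambda u^{p-1}$ in $\Omega$.
\begin{itemize}
\item[(i)] $T_g(u,u)$ does not vanish identically in $\Omega$.
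\item[(ii)] If $v$ is another such solution and $T_g(v,v)=T_g(u,u)$ in $\Omega$, then $v=u$.
\item[(iii)] If $P_g\varphi=(p-1)\Lambda u^{p-2}\varphi$ and $T_g(u,\varphi)=0$ in $\Omega$, then $\varphi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that one of the statements fails. Accordingly, put $(a,b)=(u,u)$, $(u+v,u-v)$ or $(u,\varphi)$. In coordinates centered at a suitable point,
\begin{equation}\label{system}
T_g(a,b)_{12}=0,\qquad P_ga=f_1(a,b,\Lambda),\qquad P_gb=f_2(a,b,\Lambda),\qquad a(0)b(0)\ne0,
\end{equation}
where $(f_1,f_2)$ is one of three fixed pairs of smooth functions. After a linear change of coordinates, $g_{ij}(0)=\delta_{ij}$.

View \eqref{system} as a system for $(g_{12},a,b)$. By \eqref{terms} it is linear in the derivatives of order $2k$, and their coefficients involve no derivatives. We claim that the matrix of coefficients of $\partial_n^{2k}(g_{12},a,b)$ at the origin is invertible. Note that $n\ge3$. By the reflection $x_1\mapsto-x_1$, the term $\partial_n^{2k}g_{12}$ is absent from the last two equations. So the matrix is triangular, with diagonal entries $c\,a(0)b(0)$, $(-1)^k$, $(-1)^k$, where $c$ is universal. For $h=\cos(x_n)\Theta$ on the torus, we have $T_\delta(1,1)=0$ and therefore
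\[
\frac{\mathrm d^2}{\mathrm d\eps^2}\Big|_{\eps=0}\cE_{\exp(\eps h)}(1)=2c\int h_{12}\,\partial_n^{2k}h_{12}\ud x .
\]
Lemma \ref{lem:kappa} shows that $c\ne0$, which proves the claim.

Differentiate \eqref{system} up to $N-2k$ times, and argue by induction on the total order and then on the number of derivatives $\partial_n$. This expresses the $N$-jet of $(g_{12},a,b)$ at $0$ as a smooth function of
\begin{itemize}
\item the $N$-jets of the other components of $g$;
\item the number $\Lambda$ and the derivatives of $g_{12},a,b$ which contain $\partial_n$ fewer than $2k$ times.
\end{itemize}
The second item comprises at most $1+6k(N+1)^{n-1}$ numbers, and the change of coordinates adds $n^2$. On the other hand, the $N$-jet of $g_{12}$ has $\binom{N+n}n$ entries. Fix $N$ so large that
\[
\tbinom{N+n}{n}-6k(N+1)^{n-1}-1-n^2>n .
\]
In the original chart, the $N$-jet of $g$ at our point then lies in a fixed set $Z$, which is a finite union of smooth images of manifolds of dimension at most $\dim J^N-n-1$. Here $J^N$ is the space of $N$-jets of metrics.

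Fix a finite atlas, and let $\mathcal N_1$ be the set of metrics whose $N$-jet lies in $Z$ at some point. It is an $F_\sigma$ set. Choose a finite-dimensional space $V$ of tensors whose $N$-jets span at every point of $M$. For any tensor $g$, the pairs $(x,h)\in M\times V$ with $j^N_x(g+h)\in Z$ form a set of Hausdorff dimension at most $\dim V-1$. Its projection to $V$ is null, so $\mathcal N_1$ is shy.
\end{proof}

Write $\dot\cQ_g(v)[h]=\frac{\mathrm d}{\mathrm ds}\big|_{s=0}\cQ_{g+sh}(v)$, and fix a dense sequence $(h_i)$ of smooth symmetric tensors.

\begin{lemma}\label{lem:alex}
For $g$ outside a shy set $\mathcal N_2$ there are numbers $\ell_i$ and $C_i$ such that
\begin{equation}\label{measure}
\big|\dot\cQ_g(v)[h_i]-\ell_i\big|^2\le C_i\big(\cQ_g(v)-\cY(g)\big)
\end{equation}
for all $i$ and all $v\in\cH_+$ with $\cQ_g(v)\le\cY(g)+1$.
\end{lemma}

\begin{proof}
Locally, $s\mapsto\cY(g+sh_i)$ is an infimum of functions $s\mapsto\cQ_{g+sh_i}(v)$ with $v$ normalized and bounded in $\cH$. These have uniformly bounded second derivatives. So the infimum is semiconcave, and hence twice differentiable for almost every $s$. Consider the metrics $g$ for which there are $\ell_i$ and $C$ with
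\[
\cY(g+sh_i)\ge\cY(g)+\ell_is-Cs^2\qquad\text{for }|s|\le1/C.
\]
They form a Borel set of full measure on each line parallel to $h_i$. Let $\mathcal N_2$ be the union over $i$ of the complements of these sets.

Let $g\notin\mathcal N_2$ and put $D=\cQ_g(v)-\cY(g)$. Since $\cY(g+sh_i)\le\cQ_{g+sh_i}(v)$, we get $s(\ell_i-\dot\cQ_g(v)[h_i])\le D+C's^2$ for all small $s$. Taking $|s|$ proportional to $\sqrt D$, or letting $s\to0$ if $D=0$, gives \eqref{measure}.
\end{proof}

From now on $\mathcal N=\mathcal N_1\cup\mathcal N_2$.

\subsection{Uniqueness and degenerate directions}

\begin{lemma}\label{lem:unique}
If $g\notin\mathcal N$, there is at most one normalized minimizer.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be two of them. By \eqref{measure} and density, $\dot\cQ_g(u)=\dot\cQ_g(v)$. A trace-free variation preserves the volume form to first order, so $T_g(u,u)=T_g(v,v)$ as distributions. By Lemma \ref{lem:jets}(ii), $u=v$ on $\Omega_u\cap\Omega_v$.

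Thus $v/u\in W^{1,2}_{\rm loc}(\Omega_u)$ takes only the values $0$ and $1$, and so it is constant on each component of $\Omega_u$. The value $0$ would make $T_g(u,u)$ vanish on that component, contrary to Lemma \ref{lem:jets}(i). Hence $u=v$ almost everywhere on $\Omega_u$. The same holds on $\Omega_v$, and both functions vanish elsewhere.
\end{proof}

\begin{lemma}\label{lem:direction}
Let $g\notin\mathcal N$, and let $u$ be the normalized minimizer. Suppose that $u_j\in\cH_+$ are normalized, that $0<t_j=\|u_j-u\|\to0$, and that $\cQ_g(u_j)-\cY(g)=o(t_j^2)$. Then every weak limit point $\varphi$ of $\varphi_j=(u_j-u)/t_j$ satisfies
\begin{equation}\label{direction}
\varphi\in\cH_+,\qquad u\varphi=0,\qquad\cE(\varphi)\le0,\qquad\cE(u,\varphi)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Assume $\varphi_j\rightharpoonup\varphi$, and put $\Phi(v)=\cE(v)-\cY\|v\|_p^2$. The normalization gives $\int u^{p-1}\varphi=0$. Since $u$ is bounded and $D\Phi(u)=2\nu$, Taylor's formula yields
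\[
o(t_j^2)=\Phi(u_j)=2t_j\langle\nu,\varphi_j\rangle+t_j^2\Big(\cE(\varphi_j)-(p-1)\cY\int u^{p-2}\varphi^2+o(1)\Big).
\]
Here $\langle\nu,\varphi_j\rangle=\langle\nu,u_j\rangle/t_j\ge0$. Hence $\langle\nu,\varphi\rangle=0$, which gives $\cE(u,\varphi)=0$. Moreover
\begin{equation}\label{limsup}
\cE(\varphi)\le\limsup\cE(\varphi_j)\le(p-1)\cY\int u^{p-2}\varphi^2 .
\end{equation}
Since $\|\varphi_j\|=1$, G\aa rding's inequality and \eqref{limsup} exclude $\varphi=0$.

Let $\eta\in\mathcal C_c^\infty(\Omega_u)$. For small $s$, the function $s\mapsto\Phi((1+s\eta)u_j)$ is nonnegative and has bounded second derivative. So $|D\Phi(u_j)[\eta u_j]|\lesssim\Phi(u_j)^{1/2}=o(t_j)$. The map $v\mapsto D\Phi(v)[\eta v]$ is $\mathcal C^1$ and vanishes at $u$. Its derivative at $u$ therefore annihilates $\varphi$:
\[
D^2\Phi(u)[\varphi,\eta u]+2\langle\nu,\eta\varphi\rangle=0 .
\]
The second term vanishes, since $\nu=0$ in $\Omega_u$. Thus $P_g\varphi=(p-1)\cY u^{p-2}\varphi$ in $\Omega_u$, and $\varphi$ is smooth there.

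Similarly, \eqref{measure} gives $\dot\cQ_g(u_j)[h_i]-\dot\cQ_g(u)[h_i]=o(t_j)$. So the derivative of $v\mapsto\dot\cQ_g(v)[h]$ at $u$ annihilates $\varphi$, first for $h=h_i$ and then for all $h$. Taking $h$ trace-free, we get $T_g(u,\varphi)=0$. By Lemma \ref{lem:jets}(iii), $\varphi=0$ in $\Omega_u$. Outside $\Omega_u$ we have $\varphi_j=u_j/t_j\ge0$. Together with \eqref{limsup}, this proves \eqref{direction}.
\end{proof}

If $\cY(g)>0$, then \eqref{direction} is already impossible. For the other signs, we show that such a direction lets the support of the minimizer jump.

\begin{lemma}\label{lem:jump}
Let $g\notin\mathcal N$ with $\cY(g)<\cS$, let $u$ be the normalized minimizer, and suppose that some $\varphi$ satisfies \eqref{direction}. Then every neighborhood of $g$ in $\mathrm{Met}(M)$ contains metrics $g_r$, for small $r>0$, with the volume form of $g$ and with the following property. If $u_r$ is any normalized minimizer for $g_r$, then as $r\to0$,
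\[
0<\|u_r-u\|\to0\qquad\text{and}\qquad\cQ_g(u_r)-\cY(g)=o(\|u_r-u\|^2).
\]
\end{lemma}

\begin{proof}
By \eqref{direction}, $\cY=\cY(g)\le0$. Choose a point $x$ at which $\varphi(x)>0$, at which $\{u>0\}$ has density zero, and which is an $L^2$ Lebesgue point of $\varphi,\nabla\varphi,\dots,\nabla^k\varphi$. Almost every point of $\{\varphi>0\}$ will do. Take coordinates centered at $x$ with $g_{ij}(0)=\delta_{ij}$, and let $B_r$ denote the coordinate balls.

\smallskip\noindent\emph{Step 1. The function $u$ vanishes to infinite order at $x$.}
Let $\chi$ be a cutoff function between $B_r$ and $B_{2r}$. Varying $u$ by $(1+s\chi^{2k})u$ gives $\cE(u,\chi^{2k}u)=\cY\int\chi^{2k}u^p\le0$. The usual Caccioppoli argument, followed by the Sobolev and H\"older inequalities, gives
\[
\|u\|_{L^p(B_r)}+\|u\|_{W^{k,2}(B_r)}\lesssim r^{-k}\|u\|_{L^2(B_{2r})}\lesssim\Big(\frac{|\{u>0\}\cap B_{2r}|}{r^n}\Big)^{k/n}\|u\|_{L^p(B_{2r})}.
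\]
The factor in parentheses tends to zero. Iterating, we obtain $\|u\|_{W^{k,2}(B_r)}=O(r^\infty)$.

\smallskip\noindent\emph{Step 2. The perturbation.}
By Lemma \ref{lem:osc}, we can fix $h=h_\lambda$ supported in $B_1$ with $\cB_\lambda(1,1)<0$. In matrix notation, put
\[
g_r=g^{1/2}\exp\big(\pm r^Nh(\cdot/r)\big)\,g^{1/2}.
\]
Here $N>k$ is fixed so large that $g_r$ lies in the given neighborhood for small $r$. By \eqref{lip}, the form $D_r=\cE_{g_r}-\cE_g$ has norm $o(1)$ on $W^{k,2}(B_r)$.

After rescaling $B_r$ to $B_1$, the metric tends smoothly to $\delta$, and $\varphi$ tends in $W^{k,2}(B_1)$ to the constant $\varphi(x)$. Hence
\[
D_r(\varphi,\varphi)=r^{n-2k}\Big(\pm r^Nc_r+r^{2N}\big(\varphi(x)^2\cB_\lambda(1,1)+o(1)\big)\Big),
\]
where $c_r$ does not depend on the sign. Choose the sign so that $\pm c_r\le0$. By \eqref{direction} and Step 1, for $0<t<1$,
\[
\cQ_{g_r}(u+t\varphi)\le\cY-c\,r^{2N+n-2k}t^2+Ct^p+O(r^\infty).
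\]
Since $p>2$, taking for $t$ a large power of $r$ gives $\cY(g_r)\le\cY-r^J$ for some $J$ and all small $r$.

\smallskip\noindent\emph{Step 3. Conclusion.}
Lemmas \ref{lem:compact} and \ref{lem:unique} show that $u_r\to u$. Using Step 1 again,
\[
0\le\cQ_g(u_r)-\cY=\cY(g_r)-\cY-D_r(u_r,u_r)\le-r^J+O(r^\infty)+o(1)\|u_r-u\|^2 .
\]
Both claims follow.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
If $\cE_g(\varphi)\le0$, then G\aa rding's inequality gives
\[
\|\varphi\|_p^2\lesssim\|\varphi\|_2^2\le C|\{\varphi\ne0\}|^{2k/n}\|\varphi\|_p^2 .
\]
So the open set $\{\cY<\cS\}$ has a basis of nonempty open sets $O$ with the following property: there is $c_O>0$ such that $|\{\varphi\ne0\}|\ge c_O$ whenever $g\in O$, $\varphi\not\equiv0$ and $\cE_g(\varphi)\le0$.

By Lemma \ref{lem:compact} and Fatou's lemma, the function $m(g)=\inf\{|\{u>0\}|:u\in\cM_g\}$ is lower semicontinuous on $\{\cY<\cS\}$. Therefore
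\[
O'=\{g\in O:\ m(g)>\sup\nolimits_Om-c_O\}
\]
is open and nonempty. The union $\mathcal U_1$ of all the sets $O'$ is open and dense in $\{\cY<\cS\}$.

Let $g\in O'\setminus\mathcal N$. It has a unique normalized minimizer $u$, by Lemmas \ref{lem:compact} and \ref{lem:unique}. Suppose that \eqref{stab} fails for $\gamma=0$. By Lemma \ref{lem:compact} there is a sequence as in Lemma \ref{lem:direction}, and hence a function satisfying \eqref{direction}. Take $g_r\in O$ from Lemma \ref{lem:jump}, and choose normalized minimizers $u_r$ with $|\{u_r>0\}|\le\sup_Om+r$.

Now apply Lemma \ref{lem:direction} to $u_r$. Along a subsequence, $u_r\to u$ and $(u_r-u)/\|u_r-u\|\to\tilde\varphi$ almost everywhere, where $\tilde\varphi$ satisfies \eqref{direction}. The sets $\{u>0\}$ and $\{\tilde\varphi>0\}$ are disjoint, and $u_r$ is eventually positive at almost every point of either set. By Fatou's lemma,
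\[
\sup\nolimits_Om\ge|\{u>0\}|+|\{\tilde\varphi>0\}|\ge m(g)+c_O .
\]
This contradicts $g\in O'$. So (a) holds on $\mathcal U_1\setminus\mathcal N$.

Let $\mathcal U_2$ be the interior of $\{\cY=\cS\}$. Then $\mathcal U=\mathcal U_1\cup\mathcal U_2$ is open and dense. Suppose that $g\in\mathcal U_2\setminus\mathcal N$ has a minimizer $u$. Then $\cQ_{g+sh}(u)\ge\cS=\cQ_g(u)$ for every $h$ and all small $s$. So $T_g(u,u)=0$ in $\Omega_u$, contrary to Lemma \ref{lem:jets}(i). Thus (b) holds on $\mathcal U_2\setminus\mathcal N$.

If $n\ge2k+4$, then $\mathcal U_2$ is empty by Lemma \ref{lem:MV}, because metrics with nonzero Weyl tensor are dense. Finally, $\mathcal U\setminus\mathcal N$ is dense by Lemma \ref{lem:shy}.
\end{proof}

\section{The optimal exponent (proof of Theorem \ref{thm:exponent})}\label{sec:exponent}

\begin{proof}[Proof of {\rm(i)}]
Apply Lemma \ref{lem:LS} with $g_0=g$ at a normalized minimizer $u$, and put $Z=\{\xi:q_g(\xi)=\cY\}$. By \eqref{split}, the minimizers near $u$ are the multiples of the functions $u_{g,\xi}$ with $\xi\in Z$. For $v=u_{g,\xi}+w$ near $u$ we have
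\begin{equation}\label{twosided}
\cQ_g(v)-\cY\simeq q_g(\xi)-\cY+\|w\|^2,\qquad d(v,\cM_g)\simeq\dist(\xi,Z)+\|w\| .
\end{equation}
Fix a closed ball $B_u\subset K$ about $0$ on which this is valid. Finitely many of the corresponding neighborhoods cover the normalized minimizers. Then \eqref{stab} holds if and only if
\begin{equation}\label{loj}
q_g-\cY\gtrsim\dist(\cdot,Z)^{2+\gamma}
\end{equation}
holds on each of these finitely many balls.

If $q_g$ is constant on $B_u$, then \eqref{loj} holds there with $\gamma=0$. Otherwise, the first nonzero homogeneous term of the analytic function $q_g-\cY\ge0$ has even degree $m$, and $m\ge4$ by Lemma \ref{lem:LS}. Along a ray on which this term is positive, $q_g-\cY\simeq|\xi|^m$ and $\dist(\xi,Z)\simeq|\xi|$. So \eqref{loj} requires $\gamma\ge2$. By Lemma \ref{lem:BR}, there is a least admissible $\gamma$ on $B_u$, and it is rational. The maximum over the finitely many balls is $\gamma(g)$.
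\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $g_0\in\fP$, and let $g$ be $\mathcal C^{k,\alpha}$-close to $g_0$. Then $\cY(g)<\cS$. By Lemma \ref{lem:compact}, each minimizer for $g$ is a multiple of some $u_{g,\xi}+w$, in one of finitely many neighborhoods given by Lemma \ref{lem:LS}. Since $u_{g,\xi}>0$ is a competitor, \eqref{split} forces $w=0$. Hence $g\in\fP$.

Suppose in addition that $g_0$ has a unique normalized minimizer and that $\gamma(g_0)=0$. Then $Z=\{0\}$, and \eqref{loj} together with $q_{g_0}-\cY(g_0)=O(|\xi|^3)$ gives $K=\{0\}$. So $u_{g,0}$ is the only minimizer for $g$ up to scaling, and \eqref{split} gives $\gamma(g)=0$. This proves openness. Density follows from Theorem \ref{thm:generic}, because $\fP$ is open.
\end{proof}

\section{Degenerate stability of every even order (proof of Theorem \ref{thm:even})}\label{sec:even}

Put $m=\gamma+2$. By stereographic projection and conformal covariance, we work in $\dot W^{k,2}(\R^n)$ with metrics $\exp(\eps h)$, where $h$ is trace-free and compactly supported. After multiplication by $4(1+|x|^2)^{-2}$, these are smooth metrics on $\Ss^n$, and they tend smoothly to the round metric as $\eps\to0$.

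We apply Lemma \ref{lem:LS} at the minimizer $U_0$ of the round metric. By Lemma \ref{lem:CFW}, $K$ has dimension $n+1$, and for the round metric the functions $u_{g_0,\xi}$ are multiples of the $U_z$. So we may use $z=(t,b)$ as the coordinate $\xi$ near $0$. For a potential $V$, write $f_V(z)=\int VU_z^2\ud x$.

\subsection{A family of potentials}
For $\omega\in\mathcal C_c^\infty(\R)$ and $V=|x|^{-2k}(1+\omega(\log|x|))$, polar coordinates give
\[
f_V(t,0)=c_0+(\Psi*\omega)(t),\qquad\Psi(t)=c(\cosh t)^{2k-n},\qquad c_0=\int_\R\Psi,
\]
with $c>0$. The Fourier transform of $\Psi$ is a positive multiple of $|\Gamma(\frac{n-2k+i\zeta}2)|^2$, which has no zeros. So every Schwartz function with compactly supported Fourier transform is the convolution of $\Psi$ with a Schwartz function. By truncation, the functions $\Psi*\omega$ with $\omega\in\mathcal C_c^\infty(\R)$ are dense in $\mathcal C_0^m(\R)$. They are then also dense in every closed affine subspace of finite codimension.

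We can therefore choose $\omega_0,\dots,\omega_{m-1}\in\mathcal C_c^\infty(\R)$ so that the functions $\theta_i=\Psi*\omega_i$ have the following properties.
\begin{itemize}
\item The function $\theta_0$ has the same $m$-jet at $0$ as $e^{-t^m}$, and is so close to it in $\mathcal C^m$ that $\theta_0(t)<\theta_0(0)=1$ for $t\ne0$.
\item One has $\theta_i^{(j)}(0)=\delta_{ij}$ for $1\le i,j\le m-1$.
\end{itemize}
For $s\in\R^{m-1}$ with $|s|\le1$, put
\[
W_s=|x|^{-2k}\Big(1+\tau\Big(\omega_0+\sum_{i=1}^{m-1}s_i\omega_i\Big)(\log|x|)\Big),\qquad f_s=f_{W_s}.
\]
Here $\tau>0$ is fixed so small that $W_s>0$ and $\partial_rW_s<0$. By the strict rearrangement inequality, $f_s(t,b)<f_s(t,0)$ for $b\ne0$. In addition,
\[
D_b^2f_s(t,0)=-\frac1n\Big(\int\nabla W_s\cdot\nabla U_{(t,0)}^2\ud x\Big)\mathrm{Id}<0 .
\]
The term $|x|^{-2k}$ contributes at most $c_0$ to $f_s$. The rest of $W_s$ is bounded with compact support, and $U_z\rightharpoonup0$ as $|z|\to\infty$. So $\limsup_{|z|\to\infty}f_s\le c_0$, uniformly in $s$. Thus $f_0$ has a strict global maximum $c_0+\tau$ at $z=0$.

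Consequently we can choose a box $D=\{|t|\le r_0,\ |b|\le r_0\}$, as small as we wish, and then numbers $s_0,\eta>0$, such that for $|s|\le s_0$,
\begin{equation}\label{model}
D_b^2f_s<0\ \text{ on }D,\qquad\partial_t^mf_s(t,0)<0\ \text{ for }|t|\le r_0,\qquad\sup_{z\notin\frac12D}f_s\le f_s(0)-\eta .
\end{equation}
We take $D$ so small that the bubbles $U_z$, $z\in D$, lie inside the neighborhood of Lemma \ref{lem:LS}.

\subsection{The metrics and their minimizers}
Let $\chi\in\mathcal C_c^\infty(\R^n\setminus\{0\})$ satisfy $0\le\chi\le1$, with $\chi=1$ on a large annulus. Put $V_s=\chi^2W_s$. Then $f_{V_s}\le f_s$, and $f_{V_s}\to f_s$ in $\mathcal C^\infty(D)$ as the annulus grows. Let $g=\exp(\eps h_\lambda)$ be the metric of Lemma \ref{lem:osc} with $a=(V_s/\kappa)^{1/2}$.

We choose first the annulus large, then $\lambda$ large, and then $\eps$ small. Below, $o(1)$ denotes a quantity which is made arbitrarily small in this way, uniformly for $|s|\le s_0$.

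On the round sphere, $T(1,1)$ is trace-free and rotation invariant, and hence zero. By conformal covariance, $\cA_\lambda(U_z,U_z)=0$ for all $z$. So Lemma \ref{lem:osc} shows that the form $\mathcal D=\cE_g-\cE_\delta$ satisfies
\begin{equation}\label{D}
\|\mathcal D\|=\eps\,o(1),\qquad\mathcal D(U_z,U_z)=-\eps^2\big(f_{V_s}(z)+o(1)\big)\quad\text{uniformly for }z\in\R^{n+1}.
\end{equation}
In particular $\cY(g)\le\cQ_g(U_0)=\cS-\eps^2(f_s(0)+o(1))<\cS$, so minimizers exist.

Let $v$ be a minimizer. Then $\cQ_\delta(v)-\cS=O(\eps)$. By Lemma \ref{lem:CFW}, after scaling we can write $v=U_z+w$, where $\|w\|=o(1)$ and $\cE_\delta(v)-\cS\|v\|_p^2\gtrsim\|w\|^2$. Therefore
\[
\cE_g(v)-\cS\|v\|_p^2\ge c\|w\|^2+\mathcal D(U_z,U_z)-C\|\mathcal D\|\|w\|\ge-\eps^2\big(f_s(z)+o(1)\big).
\]
Comparison with $U_0$ gives $f_s(z)\ge f_s(0)-o(1)$, so $z\in\frac12D$ by \eqref{model}. By \eqref{split}, the minimizers of $\cQ_g$ are thus exactly the multiples of the functions $u_{g,z}$ for which $z$ minimizes $q_g$ on $D$. In particular $g\in\fP$.

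\subsection{Choice of the parameter}
Differentiating the definition of $q_g$ twice in $\eps$, we find that
\[
q_g(z)=\cS+\eps^2\Big(\cB_\lambda(U_z,U_z)-\tfrac12\langle L_z^{-1}\ell_z,\ell_z\rangle\Big)+O_\lambda(\eps^3)\qquad\text{in }\mathcal C^\infty(D).
\]
Here $L_z$ is the Hessian of $\cQ_\delta$, and $\ell_z$ is the differential of $v\mapsto\cA_\lambda(v,v)/\|v\|_p^2$. Both are taken at $u_{g_0,z}$ and restricted to $X'$. The operator $L_z^{-1}$ is smooth in $z$ and does not depend on $\lambda$. Each $z$-derivative of $\ell_z$ has norm $O(\|\cA_\lambda\|)$. So Lemma \ref{lem:osc} gives
\[
F_s:=\eps^{-2}(\cS-q_g)=f_s+o(1)\qquad\text{in }\mathcal C^{m+1}(D).
\]

By \eqref{model}, $F_s$ is uniformly concave in $b$. Its maximum in $b$ is attained at a point $b(t)$, where $b(\cdot)=o(1)$ in $\mathcal C^m$. Hence
\[
\rho_s(t):=F_s(t,b(t))=c_0+\tau\Big(\theta_0+\sum_is_i\theta_i\Big)(t)+o(1)\qquad\text{in }\mathcal C^m([-r_0,r_0]).
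\]
The map $s\mapsto(\rho_s'(0),\dots,\rho_s^{(m-1)}(0))$ is continuous and equals $\tau s+o(1)$. By Brouwer's theorem it vanishes at some $s$ with $|s|\le s_0$. Fix this $s$.

Since $\rho_s^{(m)}<0$ on $[-r_0,r_0]$ and $m$ is even, we have $\rho_s(0)-\rho_s(t)\simeq t^m$. Therefore
\[
q_g(t,b)-\cY(g)\simeq t^m+|b-b(t)|^2\qquad\text{on }D .
\]
So the minimizer is unique up to scaling. The estimate \eqref{twosided} holds in these coordinates, and it gives $2+\gamma(g)=m$. \qed

\section{Failure of stability (proof of Theorem \ref{thm:fail})}\label{sec:fail}

In this section $k=2$. We first solve a one-dimensional problem whose minimizers can slide at no cost. We then obstruct the sliding by a potential which vanishes to infinite order, and realize the result by a metric.

\subsection{A problem on the circle}
For $9<b<25$ and $L\ge1$, put
\[
E_b(u)=\int_{\R/L\mathbb Z}\big(u''^2-10u'^2+bu^2\big)\ud t,\qquad y_L=\inf_{0\le u\not\equiv0}\frac{E_b(u)}{\|u\|_p^2}.
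\]

\begin{lemma}\label{lem:circle}
There are $\ell_0$ and $y_*>0$ such that $y_L=y_*$ for all $L>\ell_0$. For these $L$, the infimum is attained by a normalized function $u_*$ which does not depend on $L$, and whose positivity set is an interval $(0,\ell_*)$ with $\ell_*\le\ell_0$.
\end{lemma}

\begin{proof}
For smooth $u=v^3>0$, integration by parts gives $\int u''^2=9\int v^4v''^2$ and $-10\int u'^2=18\int v^5v''$. Hence
\[
E_9(u)=9\int v^4(v''+v)^2\ge0 .
\]
By approximation, $E_b(u)\ge(b-9)\|u\|_2^2$ for all $u\ge0$. It follows that $E_b(u)\gtrsim\|u\|_{W^{2,2}}^2$ for $u\ge0$. So $y_L\simeq1$, the infimum is attained, and normalized minimizers are bounded in $\mathcal C^1$, all uniformly in $L$. Let $u$ be a normalized minimizer. Where $u>0$,
\begin{equation}\label{ode}
(\partial_t^2+\beta_1^2)(\partial_t^2+\beta_2^2)u=y_Lu^{p-1},\qquad\beta_1^2+\beta_2^2=10,\quad\beta_1^2\beta_2^2=b,\quad0<\beta_1<\beta_2 .
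\end{equation}

Put $\ell=\frac\pi{\beta_1}+\frac\pi{\beta_2}+1$. We claim that $\max_Ju\ge c>0$ for every closed interval $J\subset\{u>0\}$ of length $\ell$, with $c$ independent of $L$. If not, the functions $u/\max_Ju$ converge, along a sequence, to a solution $w\ge0$ of the homogeneous equation on $[0,\ell]$ with maximum $1$. Every such solution satisfies
\[
w(t)+w(t+\tfrac\pi{\beta_1})+w(t+\tfrac\pi{\beta_2})+w(t+\tfrac\pi{\beta_1}+\tfrac\pi{\beta_2})=0 .
\]
So $w=0$ on $[0,1]$, and hence $w\equiv0$. This contradiction proves the claim.

By the claim and the $\mathcal C^1$ bound, each such $J$ carries a definite part of $\int u^p=1$. So the components of $\{u>0\}$ have length at most some $\ell_0$ independent of $L$.

Let $L>\ell_0$. The components $I$ are then intervals, at whose endpoints $u=u'=0$. Thus $u1_I\in W^{2,2}$, and
\[
y_L=\sum_IE_b(u1_I)\ge y_L\sum_I\Big(\int_Iu^p\Big)^{2/p}.
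\]
Since $p>2$, there is only one component. So $u$ is a competitor on every circle longer than $\ell_0$, and the lemma follows.
\end{proof}

Let $L>2\ell_0$, and let $\eta\ge0$ be a smooth $\frac L2$-periodic function whose zero set is exactly $[0,\ell_*]+\frac L2\mathbb Z$. The infimum of $(E_b(u)+\int\eta u^2)/\|u\|_p^2$ over $u\ge0$ is still $y_*$. It is attained by $u_*$, and every minimizer vanishes where $\eta>0$.

Consider the translates $u_\tau=u_*(\cdot-\tau)$ for small $\tau>0$. Their deficit is
\begin{equation}\label{flat}
\int\eta u_\tau^2\le\sup_{[\ell_*,\ell_*+\tau]}\eta\cdot\|u_*\|_2^2=O(\tau^\infty).
\end{equation}
By uniqueness for \eqref{ode}, $u_*$ vanishes to order at most three at $\ell_*$. So every minimizer $v$ satisfies
\begin{equation}\label{far}
\|u_\tau-v\|_2^2\ge\int_{\ell_*-\tau}^{\ell_*}u_*^2\ud t\gtrsim\tau^7 .
\end{equation}

\subsection{Realization by a metric}
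On $M_\eps=(\R/L\mathbb Z)\times(\R/\eps\mathbb Z)^{n-1}$, with $1/\eps\in\mathbb N$, consider
\[
g=\mathrm dt^2+\sum_{i=1}^{n-1}e^{2f_i(t)}\mathrm dx_i^2,\qquad f'=\sqrt\sigma\,\big(\cos\vartheta(t)\,e_1+\sin\vartheta(t)\,e_2\big),\qquad f(0)=0 .
\]
Here $\sigma>0$ is a constant, and $e_1,e_2$ are orthonormal vectors in $\{y\in\R^{n-1}:\sum y_i=0\}$. The volume form is $\mathrm dt\,\mathrm dx$. In the obvious orthonormal frame the Ricci tensor is diagonal, with $\Ric_{tt}=-\sigma$ and $\Ric_{ii}=-f_i''$. So $R=-\sigma$ and $|\Ric|^2=\sigma^2+\sigma\vartheta'^2$. The Paneitz energy is
\begin{gather*}
\cE_g(u)=\int(\Delta u)^2+\frac{(n-2)^2+4}{2(n-1)(n-2)}R|\nabla u|^2-\frac4{n-2}\Ric(\nabla u,\nabla u)+\frac{n-4}2Qu^2,\\
Q=-\frac{\Delta R}{2(n-1)}-\frac{2|\Ric|^2}{(n-2)^2}+\frac{n^3-4n^2+16n-16}{8(n-1)^2(n-2)^2}R^2 .
\end{gather*}
For $u=u(t)$, the coefficient of $u'^2$ is $-\sigma\frac{n^2-12n+16}{2(n-1)(n-2)}$. Choose $\sigma$ so that it equals $-10$. Then
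\[
\cE_g(u)=\eps^{n-1}\int\Big(u''^2-10u'^2+\Big(b_0-\frac{(n-4)\sigma}{(n-2)^2}\vartheta'^2\Big)u^2\Big)\ud t,
\]
where
\[
b_0=25\,\frac{(n-4)(n^3-20n^2+48n-32)}{(n^2-12n+16)^2}=25\Big(1-\frac{48n^2-160n+128}{(n^2-12n+16)^2}\Big).
\]
For $n\ge20$ we have $n^2-12n+16\ge8.8\,n$. So the last fraction lies between $0$ and $48/8.8^2<16/25$, and $9<b_0<25$.

Fix $b\in(9,b_0)$, take $\eta$ as above with $\eta<b_0-b$, and define $\vartheta$ by
\[
\vartheta'=\frac{n-2}{\sqrt{(n-4)\sigma}}\,\sqrt{b_0-b-\eta}.
\]
We may take $\eta$ constant on a subinterval of $(\ell_*,\frac L2)$. Stretching this subinterval, and $L$ with it, increases $\int_0^{L/2}\vartheta'$ continuously to infinity. So we can make this integral an odd multiple of $\pi$. Then $f'(t+\frac L2)=-f'(t)$, the function $f$ is $L$-periodic, and $g$ is a smooth metric on the torus $M_\eps$. On functions of $t$,
\[
\cE_g(u)=\eps^{n-1}\Big(E_b(u)+\int\eta u^2\ud t\Big).
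\]

\subsection{Reduction to one variable}
For $u\in\cH_+$, write $u=\bar u+w$, where $\bar u(t)\ge0$ is the mean of $u$ over $x$. Since $P_g$ commutes with translations in $x$, we have $\cE_g(u)=\cE_g(\bar u)+\cE_g(w)$. The constants below do not depend on $\eps$.

G\aa rding's inequality on $M_1$ descends to $M_\eps$, and $\|w\|_2\lesssim\eps\|\nabla w\|_2$. So $\cE_g(w)\gtrsim\|w\|^2$ for small $\eps$. Summing the Sobolev inequality over boxes of side comparable to $\eps$ gives
\[
\|w\|_p^2\lesssim\|\partial^2w\|_2^2+\eps^{-4}\|w\|_2^2\lesssim\|w\|^2 .
\]
Next, integrate the pointwise inequality $|\bar u+w|^p\le\bar u^p+p\bar u^{p-1}w+C(\bar u^{p-2}w^2+|w|^p)$. The linear term drops out, and H\"older's inequality gives $\|u\|_p^2\le\|\bar u\|_p^2+C\|w\|_p^2$.

The infimum of $\cQ_g$ over nonnegative functions of $t$ is $y=\eps^{4(n-1)/n}y_*$, which tends to zero with $\eps$. For small $\eps$ we therefore have $0<y<\cS$ and
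\[
\cE_g(u)-y\|u\|_p^2\ge\big(\cE_g(\bar u)-y\|\bar u\|_p^2\big)+c\|w\|^2\ge c\|w\|^2 .
\]
Fix such an $\eps$. Then $\cY(g)=y$, and $\cM_g$ consists of the one-dimensional minimizers. By \eqref{flat} and \eqref{far},
\[
\cQ_g(u_\tau)-\cY(g)=O(\tau^\infty),\qquad d(u_\tau,\cM_g)\gtrsim\tau^{7/2}.
\]
So \eqref{stab} fails for every $\gamma$. \qed

\appendix
\section{The second variation at a flat metric}\label{app}

We prove Lemma \ref{lem:kappa}. Gong, Kim and Wei \cite{GKW} compute the corresponding second variation at positive Einstein metrics, by the ambient form of the method used here.

For $k=1$, the scalar curvature is $-\frac12\eps^2\sin^2x_n$ and the claim is clear. Let $k\ge2$. Let $g_+=r^{-2}(\mathrm dr^2+g_r)$ be the formal Poincar\'e--Einstein metric of $g$. It is determined, and even in $r$, below order $n>2k$ \cite{FG}. Put $l=\frac12\log(\det g_r/\det g)$, and let a prime denote $\partial_r$.

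The equation $(\Delta_{g_+}+\frac{n^2}4-k^2)(r^{n/2-k}w)=0$ reads
\begin{equation}\label{scatter}
w''+\frac{1-2k}r\,w'+l'\Big(w'+\frac{n-2k}{2r}\,w\Big)+\Delta_{g_r}w=0 .
\end{equation}
Its formal solution is $w=F+r^2F_1+\dots+G\,r^{2k}\log r+\cdots$, where $G$ is a universal multiple of $P_gF$ \cite{GZ}. The logarithmic term contributes $2kGr^{2k-2}$ to \eqref{scatter}. For the flat metric and $F=\cos x_n$, we get $2j(2j-2k)F_j=F_{j-1}$ for $j<k$, and $2kG=F_{k-1}$. Hence $G$ is a positive multiple of $(-1)^{k-1}P_gF$.

For our metric, $g_r=\delta+\eps\psi(r)\cos(x_n)\Theta+O(\eps^2)$. The linearized Einstein equation is $\psi''+\frac{1-n}r\psi'-\psi=0$, with $\psi(0)=1$. Writing $\psi=\sum\psi_jr^{2j}$, we get $2j(2j-n)\psi_j=\psi_{j-1}$. So $\psi_j$ has sign $(-1)^j$ for $j\le k$. In particular $l=O(\eps^2)$.

The $rr$-component of the Einstein equation is $l''-l'/r=-\frac14|g_r'|^2$. Let $c_k\eps^2+O(\eps^3)$ be the mean of the coefficient of $r^{2k}$ in $l$. Averaging the equation over the torus gives
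\[
2k(2k-2)\,c_k=-\sum_{i+j=k}ij\,\psi_i\psi_j .
\]
So $c_k$ is nonzero and has sign $(-1)^{k+1}$.

Finally, take $F=1$, so that $w=1+O(\eps^2)$. Averaging the terms of order $\eps^2r^{2k-2}$ in \eqref{scatter}, we find that $G$ has mean $-\frac{n-2k}2c_k\eps^2+O(\eps^3)$. The leading coefficient has sign $(-1)^k$. Thus the mean of $P_g1$ is $-\kappa\eps^2+O(\eps^3)$ with $\kappa>0$. \qed

\end{document}
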